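\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{asump}{Assumption}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{{\sf T}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title{A Short Analysis of Penalty-Based Learning for Stochastic Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu, van der Schaar, and Sayed showed that penalty-based diffusion strategies with heterogeneous constant step-sizes learn the equilibrium of a penalized stochastic game with mean-square error $O(\mu_{\max})$. We give a short, self-contained proof of their result. In a norm weighted by the inverse step-sizes, the adaptation step is a contraction and the penalty step is nonexpansive. The fixed point, the steady-state error, and the bias then take a few lines each. The argument covers the whole parameter range of the original theorems. It also removes their restrictions on the spread of the step-sizes and their lower bound on the penalty parameter, and it bounds the bias uniformly in that parameter.
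\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a generalized Nash equilibrium problem (GNEP), the actions of the other agents affect both the cost of an agent and the set of actions available to it. Yu, van der Schaar, and Sayed~\cite{Yu17} studied networked agents that share constraints and observe their costs only through random samples. They replaced the constraints by a penalty with weight $\rho$ and proposed three learning rules: a stochastic gradient rule, Adapt-then-Penalize (ATP), and Penalize-then-Adapt (PTA). Their main result~\cite[Theorems 3--5]{Yu17} says that each of ATP and PTA has a unique noiseless fixed point, that the noisy iterates have mean-square error $O(\mu_{\max})$ about it, and that it lies within $O(\mu_{\max}\rho)$ of the penalized equilibrium. Here $\mu_{\max}$ is the largest step-size.

The proof in~\cite{Yu17} uses the Euclidean norm, in which unequal step-sizes spoil monotonicity. Its estimate allows the penalty step to expand distances, so the adaptation step has to make up the loss. This leads to sign conditions on two quartic polynomials in $\mu_{\max}$. The bias is obtained by following an error through three stages and solving a quadratic inequality. Apart from the conference version~\cite{Yu16}, we know of no other proof of these theorems.

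We avoid these computations by means of three observations. First, weighting the norm by the inverse step-sizes cancels them from every cross term, and in this norm the penalty step expands nothing. Second, ATP and PTA are one alternating recursion, read at different moments. Third, one noiseless PTA iteration moves the equilibrium by only $O(\mu_{\max}^2)$. A map that contracts at rate $1-\Theta(\mu_{\max})$ must then have its fixed point within $O(\mu_{\max})$ of the equilibrium. Table~\ref{tab} compares the two analyses.

The tools are classical. The division into fixed point, noise, and bias is used by Chen and Sayed~\cite{Chen13} and retained in~\cite{Yu17}. Towfic and Sayed~\cite{Towfic14} control a penalty step through its Hessian in distributed optimization. The closest idea to our contraction argument is in Yamada's hybrid steepest descent method~\cite{Yamada01}, where a nonexpansive map is followed by a short step along a strongly monotone operator. With equal step-sizes, noiseless PTA is an iteration of this type with a constant step. Nonexpansiveness of a convex gradient step comes from the Baillon--Haddad inequality~\cite{BH77}, whose textbook proof~\cite{Nesterov04} we include. Absorbing step-sizes into the norm is standard in operator splitting~\cite{Vu13}, including for deterministic and stochastic GNEPs~\cite{Yi17,Franci19}. Our bias estimate is the usual residual bound for a contraction. More recently, Tatarenko, Latafat, and Bemporad~\cite{Tat26} combined a smooth penalty with exact game gradients in a different iteration and obtained convergence rates under error-bound conditions. Our contribution is to assemble the classical tools into a short proof of the theorems of~\cite{Yu17}.

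\begin{table}[t]
\caption{The Two Analyses of ATP and PTA ($\mu=\mu_{\max}$).}
\label{tab}
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
 & Reference~\cite{Yu17} & This work\\
\hline\hline
Contraction test & quartic in $\mu$ & each step separately\\
\hline
Bias argument & three-stage recursion & one residual\\
\hline
Step-size, large $\rho$ & $O(\rho^{-2})$ & up to $2/(\rho\delta_p)$\\
\hline
Step-size spread & $t<\nu/(\delta+\rho\delta_p)$ & any $t<1$\\
\hline
Penalty weight & $\rho\delta_p>\sqrt{\delta^2+2\alpha}$ & any $\rho\ge0$\\
\hline
Stated bias & $O(\mu\rho)$ & $O(\mu)$\\
\hline
\end{tabular}
\end{table}

\textbf{Notation}: Random quantities are in boldface, $\col\{\cdot\}$ stacks vectors, $\|\cdot\|$ is the Euclidean norm, and $\|x\|_V^2=x^\T Vx$.

\section{Problem Setup}

We adopt the model of~\cite{Yu17}. Agent $k\in\{1,\dots,N\}$ chooses $w_k\in\mathbb{R}^{M_k}$. The vector $w=\col\{w_1,\dots,w_N\}\in\mathbb{R}^M$ holds all actions, and its subvector $w^k$ holds those of agent $k$ and its neighbors. Agent $k$ wishes to minimize a differentiable cost $J_k(w^k)=\E\,Q_k(w^k;\bm{\xi}_k)$ over $w_k$, where the law of the data $\bm{\xi}_k$ is unknown.

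The actions are subject to finitely many distinct constraints $h_u(w)=0$ and $g_q(w)\le0$, with $h_u$ affine and $g_q$ convex and differentiable. They define a nonempty set $\mathcal{S}$. The constraints are shared: any constraint that involves $w_k$ is imposed on agent $k$ and depends only on $w^k$. Let
\begin{equation}
F(w)\triangleq\col\{\nabla_{w_1}J_1(w^1),\dots,\nabla_{w_N}J_N(w^N)\}.
\end{equation}

\begin{asump}({\bf Strong monotonicity})\label{as:mono}
For some $\nu>0$ and all $x,y$, we have $(x-y)^\T[F(x)-F(y)]\ge\nu\|x-y\|^2$.
\end{asump}

\begin{asump}({\bf Lipschitz continuity})\label{as:lip}
For some $\delta>0$ and all $x,y$, we have $\|F(x)-F(y)\|\le\delta\|x-y\|$.
\end{asump}

The Cauchy--Schwarz inequality gives $\nu\le\delta$. Taking $x$ and $y$ to differ only in block $k$ shows that $J_k$ is convex in $w_k$.

\section{Stochastic Penalty-Based Learning}

\subsection{The Penalized Game}

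Let $\theta_{\rm EP}$ and $\theta_{\rm IP}$ be convex and differentiable, with $\theta_{\rm IP}$ nondecreasing. Then
\begin{equation}
p(w)\triangleq\sum_u\theta_{\rm EP}(h_u(w))+\sum_q\theta_{\rm IP}(g_q(w))
\end{equation}
is convex. Let $p_k(w^k)$ be the part of this sum that comes from the constraints of agent $k$. In the penalized game, agent $k$ minimizes $J_k+\rho p_k$ without constraints, for a fixed $\rho\ge0$. Since the constraints are shared, $\nabla_{w_k}p_k=\nabla_{w_k}p$.

\begin{cond}({\bf Smooth penalties})\label{co:pen}
Each $\nabla_{w_k}p_k$ is Lipschitz in $w^k$ with a constant $\gamma_k>0$.
\end{cond}

Squaring these bounds and summing over $k$ shows that $\nabla p$ is Lipschitz with constant $\delta_p\triangleq(\sum_k\gamma_k^2)^{1/2}$. The gradient of a convex function is monotone, so
\begin{equation}
F^p\triangleq F+\rho\nabla p
\end{equation}
is $\nu$-strongly monotone and $(\delta+\rho\delta_p)$-Lipschitz. Each penalized cost is convex in the agent's own action. Hence $w^\star$ is a Nash equilibrium of the penalized game exactly when
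\begin{equation}\label{eq:nash}
F(w^\star)+\rho\nabla p(w^\star)=0.
\end{equation}
We verify after Lemma~\ref{lem:steps} that there is exactly one such point.

\subsection{The Learning Dynamics}

Agent $k$ uses a constant step-size $\mu_k>0$. We write
\begin{equation}
\mu\triangleq\mu_{\max}=\max_k\mu_k,\qquad \min_k\mu_k=(1-t)\mu,
\end{equation}
so that $0\le t<1$, and we set $U\triangleq\operatorname{diag}\{\mu_kI_{M_k}\}$. The adaptation and penalty steps are the maps
\begin{equation}
A(w)\triangleq w-UF(w),\qquad P(w)\triangleq w-\rho U\nabla p(w).
\end{equation}
At time $i\ge1$ the agents have the sample gradients $\col\{\nabla_{w_k}Q_k(w^k;\bm{\xi}_{k,i})\}=F(w)+\bm{s}_i(w)$, where $\bm{s}_i$ is the gradient noise. The stochastic gradient rule is
\begin{equation}\label{eq:sg}
\bm{w}_i=\bm{w}_{i-1}-U[F^p(\bm{w}_{i-1})+\bm{s}_i(\bm{w}_{i-1})].
\end{equation}
Both diffusion strategies run the alternating recursion
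\begin{equation}\label{eq:alt}
\bm{y}_i=A(\bm{x}_i)-U\bm{s}_i(\bm{x}_i),\qquad \bm{x}_{i+1}=P(\bm{y}_i).
\end{equation}
They differ in where they start and which variable they report:
\begin{align}
\text{(ATP)}\quad&\bm{x}_1=\bm{w}_0, &\bm{w}_i&=\bm{x}_{i+1},\\
\text{(PTA)}\quad&\bm{x}_1=P(\bm{w}_0), &\bm{w}_i&=\bm{y}_i.
\end{align}
For~\eqref{eq:sg} we put $\bm{x}_i=\bm{w}_{i-1}$. In all three rules, $\bm{x}_i$ is then the point at which the $i$th sample gradient is taken, and it is a function of $\bm{w}_{i-1}$. We take $\E\|\bm{w}_0\|^2<\infty$ and let $\mathcal{F}_{i-1}$ be the $\sigma$-field generated by $\bm{w}_0,\dots,\bm{w}_{i-1}$.

\begin{asump}({\bf Gradient noise})\label{as:noise}
For some $\alpha,\beta\ge0$,
\begin{align}
\E[\bm{s}_i(\bm{x}_i)\mid\mathcal{F}_{i-1}]&=0,\label{eq:n1}\\
\E[\|\bm{s}_i(\bm{x}_i)\|^2\mid\mathcal{F}_{i-1}]&\le\alpha\|\bm{x}_i\|^2+\beta.\label{eq:n2}
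\end{align}
\end{asump}

This is the noise assumption of~\cite{Yu17}, stated at the evaluation point, which is where Appendix~F of that paper applies it.

\section{Performance Analysis}

Assumptions~\ref{as:mono}--\ref{as:noise} and Condition~\ref{co:pen} are in force throughout. We use the weight $V\triangleq\mu U^{-1}$. From $(1-t)\mu I\le U\le\mu I$ we get, for all vectors $d$ and $g$,
\begin{equation}\label{eq:norm}
(1-t)\|d\|_V^2\le\|d\|^2\le\|d\|_V^2,\qquad \|Ug\|_V\le\mu\|g\|.
\end{equation}
Since $VU=\mu I$, expanding the square gives
\begin{equation}\label{eq:key}
\|d-Ug\|_V^2\le\|d\|_V^2-2\mu\,d^\T g+\mu^2\|g\|^2.
\end{equation}
The cross term is Euclidean, so monotonicity applies to it directly, however unequal the step-sizes are.

\begin{lemma}({\bf The two steps})\label{lem:steps}
For all $x$ and $y$,
\begin{equation}\label{eq:A}
\|A(x)-A(y)\|_V^2\le\|x-y\|_V^2-\mu(2\nu-\mu\delta^2)\|x-y\|^2.
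\end{equation}
If $\mu\rho\delta_p\le2$, then also
\begin{equation}\label{eq:P}
\|P(x)-P(y)\|_V\le\|x-y\|_V.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:steps}.
\end{IEEEproof}

Inequality~\eqref{eq:A} uses only Assumptions~\ref{as:mono} and~\ref{as:lip}, so it also holds for $F^p$ with $\delta+\rho\delta_p$ in place of $\delta$. Thus $w\mapsto w-\eta F^p(w)$ is a contraction for a small scalar $\eta>0$. Its unique fixed point is the unique solution $w^\star$ of~\eqref{eq:nash}.

\subsection{Diffusion Strategies}

Without noise, ATP iterates $P\circ A$ and PTA iterates $A\circ P$. Define
\begin{align}
\kappa&\triangleq(1-t)(2\nu-\mu\delta^2),\\
\kappa'&\triangleq(1-t)\big(2\nu-\mu(\delta^2+2\alpha)\big).
\end{align}

\begin{thm}({\bf Fixed point, MSE, and bias})\label{thm:main}
Suppose that
\begin{equation}\label{eq:range}
\mu\rho\delta_p\le2,\qquad \mu\delta^2<2\nu.
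\end{equation}
\begin{enumerate}
\item[(a)] The maps $P\circ A$ and $A\circ P$ have unique fixed points, $x^\infty$ and $y^\infty$ respectively. Let $w^\infty=x^\infty$ for ATP and $w^\infty=y^\infty$ for PTA. From any starting point, the noiseless iterates converge geometrically to $w^\infty$.
\item[(b)] If moreover $\mu(\delta^2+2\alpha)<2\nu$, then
\begin{equation}\label{eq:mse}
\limsup_{i\to\infty}\E\|w^\infty-\bm{w}_i\|^2\le\frac{\mu(\beta+2\alpha\|x^\infty\|^2)}{\kappa'}.
\end{equation}
\item[(c)] For both strategies,
\begin{equation}\label{eq:bias}
\|w^\star-w^\infty\|\le\mu\Big(1+\frac{2\delta}{\kappa}\Big)\|F(w^\star)\|.
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

To read off the orders, suppose that $\mu\rho\delta_p\le2$ and $\mu\le\nu/(\delta^2+2\alpha)$. Then $\kappa\ge\kappa'\ge(1-t)\nu$. By~\eqref{eq:bias}, both fixed points are within $C\mu$ of $w^\star$, where $C\triangleq3\delta\|F(w^\star)\|/((1-t)\nu)$. In particular $\|x^\infty\|\le\|w^\star\|+C\mu$, so the right side of~\eqref{eq:mse} is $O(\mu)$. Combining the two errors gives
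\begin{align}
&\limsup_{i\to\infty}\E\|w^\star-\bm{w}_i\|^2\notag\\
&\quad\le\frac{2\mu\,[\beta+2\alpha(\|w^\star\|+C\mu)^2]}{(1-t)\nu}+2C^2\mu^2=O(\mu).\label{eq:total}
\end{align}
Here, and below, $O(\cdot)$ refers to $\mu\to0$ with $t$ bounded away from one.

\subsection{Stochastic Gradient Rule}

Rule~\eqref{eq:sg} is recursion~\eqref{eq:alt} with $F^p$ in place of $F$ and with zero penalty weight. In that case $P$ is the identity and the fixed point is $w^\star$. Theorem~\ref{thm:main}(b) therefore gives the following.

\begin{cor}({\bf Mean-square stability})\label{cor:sg}
Let $K\triangleq(\delta+\rho\delta_p)^2+2\alpha$. If $\mu K<2\nu$, then the iterates of~\eqref{eq:sg} satisfy
\begin{equation}
\limsup_{i\to\infty}\E\|w^\star-\bm{w}_i\|^2\le\frac{\mu(\beta+2\alpha\|w^\star\|^2)}{(1-t)(2\nu-\mu K)}=O(\mu).
\end{equation}
\end{cor}

\subsection{Recovering the Original Theorems}

Let $\nu'\triangleq\nu-t(\delta+\rho\delta_p)$ and $\nu''\triangleq\nu-t\delta$. Theorem~2 of~\cite{Yu17} assumes $\mu K<2\nu'$, so it is contained in Corollary~\ref{cor:sg}. The hypotheses of Theorem~4 of~\cite{Yu17} include $\nu'>0$ and
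\begin{equation}\label{eq:old}
\rho\delta_p>\sqrt{\delta^2+2\alpha},\quad
\mu<\frac{2\nu'}{\delta^2+2\alpha+\rho^2\delta_p^2-4t\nu''\rho\delta_p}.
\end{equation}
Those of Theorems~3 and~5 include the same conditions with $\alpha$ replaced by zero.

\begin{lemma}({\bf Parameter ranges})\label{lem:range}
For any $\alpha\ge0$, conditions~\eqref{eq:old} imply $\mu\rho\delta_p<2$ and $\mu(\delta^2+2\alpha)<2\nu$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:range}.
\end{IEEEproof}

The conditions $\nu'>0$ and $\rho\delta_p>\delta\ge\nu$ also force $t<1/2$. Hence parts (a), (b), and (c) of Theorem~\ref{thm:main}, together with~\eqref{eq:total}, give Theorems~3, 4, and~5 of~\cite{Yu17} on their entire ranges. The constant in the bias bound is recovered too. On those ranges $\nu'\le(1-t)\nu\le\delta<\rho\delta_p$, so for fixed $t$ and $\rho$,
\begin{align}
\limsup_{\mu\to0}\frac{\|w^\star-w^\infty\|}{\mu}
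&\le\Big(1+\frac{\delta}{(1-t)\nu}\Big)\|F(w^\star)\|\notag\\
&\le\frac{2\delta\|F(w^\star)\|}{\nu'}\le\frac{2\delta_p\|F(w^\star)\|}{\nu'}\,\rho.
\end{align}
The last expression is the bound $c\rho$ of~\cite[Theorem 5 and Appendix G]{Yu17}. That appendix reaches the preceding expression for PTA, but not for ATP.

\subsection{Large Penalty Parameters}

The bound~\eqref{eq:total} depends on $\rho$ only through $w^\star$. The following classical property of penalization (see, e.g.,~\cite{Lions69}) controls this dependence. It is not needed for any of the results above.

\begin{prop}({\bf Penalty limit})\label{prop:limit}
Suppose that $p\ge0$ and that $p$ vanishes exactly on $\mathcal{S}$, as happens for $\theta_{\rm EP}(x)=x^2$ and $\theta_{\rm IP}(x)=\max\{x,0\}^2/2$. Then $\|w^\star-z\|\le\|F(z)\|/\nu$ for every $z\in\mathcal{S}$ and $\rho\ge0$. As $\rho\to\infty$, $w^\star$ converges to a generalized Nash equilibrium $w^o$ of the constrained game.
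\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:limit}.
\end{IEEEproof}

For such penalties, $\|w^\star\|$ and $\|F(w^\star)\|$ are bounded independently of $\rho$. The bias and the mean-square error are then $O(\mu)$ uniformly over $0\le\rho\le2/(\mu\delta_p)$. In particular, the steady-state mean-square distance to $w^o$ tends to zero as $\mu\to0$ and $\rho\to\infty$ within this range.

\section{Case Study}

A scalar example shows that the orders in Theorem~\ref{thm:main} and the constants in~\eqref{eq:range} cannot be improved. Take one agent with $J(w)=(w-1)^2/2$, the constraint $w=0$, and $p(w)=w^2/2$. Then $\nu=\delta=\delta_p=1$ and
\begin{equation}
w^\star=\frac{1}{1+\rho},\quad y^\infty=\frac{1}{1+\rho-\mu\rho},\quad x^\infty=(1-\mu\rho)y^\infty.
\end{equation}
As $\mu\to0$, the ratio $|w^\star-x^\infty|/\mu$ tends to $\rho^2/(1+\rho)^2$. This slope increases with $\rho$ but stays below one.

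Each noiseless iteration multiplies the error by $m=(1-\mu)(1-\mu\rho)$. If $\mu\rho$ is held at a value above $2$, then $|m|>1$ for small $\mu$. If $\rho=0$ and $\mu\ge2$, then $|m|\ge1$. Finally, under independent additive noise of mean zero and variance $\beta>0$, the steady-state error of PTA about $y^\infty$ has mean square $\mu^2\beta/(1-m^2)$, which is asymptotic to $\mu\beta/(2+2\rho)$.

\section{Conclusion}

The guarantees of~\cite{Yu17} follow from a contraction and a nonexpansive map acting in the same weighted norm. Treating the two maps separately shortens the proof and widens the range of admissible parameters. The constants still contain the factor $1/(1-t)$, and we have not tried to optimize this dependence.

\appendices

\section{Proof of Lemma~\ref{lem:steps}}\label{app:steps}

Put $d=x-y$. Inequality~\eqref{eq:A} is~\eqref{eq:key} with $g=F(x)-F(y)$, for which $d^\T g\ge\nu\|d\|^2$ and $\|g\|\le\delta\|d\|$.

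Now put $g=\nabla p(x)-\nabla p(y)$. We first prove the Baillon--Haddad inequality $d^\T g\ge\|g\|^2/\delta_p$. The convex function $\varphi(z)=p(z)-z^\T\nabla p(y)$ is minimized at $y$. Its gradient is $\delta_p$-Lipschitz and equals $g$ at $x$. Therefore
\begin{align}
\varphi(x)-\varphi(y)&\ge\varphi(x)-\varphi(x-g/\delta_p)\notag\\
&\ge\int_0^{1/\delta_p}(1-\tau\delta_p)\|g\|^2\,d\tau=\frac{\|g\|^2}{2\delta_p}.
\end{align}
The left side is $p(x)-p(y)-d^\T\nabla p(y)$. Adding the same inequality with $x$ and $y$ exchanged gives $d^\T g\ge\|g\|^2/\delta_p$. Then~\eqref{eq:key}, applied to $\rho g$, yields
\begin{equation}
\|P(x)-P(y)\|_V^2\le\|d\|_V^2-\mu\rho\Big(\frac{2}{\delta_p}-\mu\rho\Big)\|g\|^2,
\end{equation}
which proves~\eqref{eq:P}.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{(a) Fixed point.} We have $0<\mu\kappa\le2\mu\nu-\mu^2\delta^2\le\nu^2/\delta^2\le1$. By~\eqref{eq:A} and~\eqref{eq:norm}, the map $A$ is a contraction in $\|\cdot\|_V$ with factor
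\begin{equation}
\sqrt{1-\mu\kappa}\le1-\mu\kappa/2.
\end{equation}
By~\eqref{eq:P}, the same is true of $P\circ A$ and $A\circ P$, and the Banach fixed-point theorem gives (a). Since $P(y^\infty)$ is fixed by $P\circ A$, we have $x^\infty=P(y^\infty)$ and hence $y^\infty=A(x^\infty)$.

\emph{(b) Mean-square error.} Let $\bm{e}_i=\bm{x}_i-x^\infty$ and $\beta'=\beta+2\alpha\|x^\infty\|^2$. By~\eqref{eq:n2}, $\E\|\bm{s}_i(\bm{x}_i)\|^2\le2\alpha\E\|\bm{e}_i\|^2+\beta'$, so all second moments are finite by induction. In
\begin{equation}
\bm{y}_i-y^\infty=[A(\bm{x}_i)-A(x^\infty)]-U\bm{s}_i(\bm{x}_i),
\end{equation}
the bracket is $\mathcal{F}_{i-1}$-measurable. The cross term in the squared $V$-norm thus has mean zero by~\eqref{eq:n1}. Using~\eqref{eq:P}, \eqref{eq:A}, and~\eqref{eq:norm}, we get
\begin{align}
\E\|\bm{e}_{i+1}\|_V^2&\le\E\|\bm{y}_i-y^\infty\|_V^2\notag\\
&\le\E\|\bm{e}_i\|_V^2-\mu(2\nu-\mu\delta^2)\E\|\bm{e}_i\|^2\notag\\
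&\qquad+\mu^2\big(2\alpha\E\|\bm{e}_i\|^2+\beta'\big)\notag\\
&\le(1-\mu\kappa')\E\|\bm{e}_i\|_V^2+\mu^2\beta'.
\end{align}
Since $0<\mu\kappa'\le\mu\kappa\le1$, induction bounds both quantities on the first line by
\begin{equation}
(1-\mu\kappa')^i\,\E\|\bm{e}_1\|_V^2+\mu\beta'/\kappa'.
\end{equation}
These two quantities are the errors of ATP and PTA, and $\|\cdot\|\le\|\cdot\|_V$. This proves~\eqref{eq:mse}.

\emph{(c) Bias.} Let $f=F(w^\star)$. By~\eqref{eq:nash}, $P(w^\star)=w^\star+Uf$. Therefore
\begin{equation}
A(P(w^\star))-w^\star=U[F(w^\star)-F(w^\star+Uf)],
\end{equation}
and this residual has $V$-norm at most $\mu\delta\|Uf\|\le\mu^2\delta\|f\|$. The triangle inequality and the contraction $A\circ P$ give
\begin{equation}
\|y^\infty-w^\star\|_V\le(1-\mu\kappa/2)\|y^\infty-w^\star\|_V+\mu^2\delta\|f\|.
\end{equation}
Thus $\|y^\infty-w^\star\|_V\le2\mu\delta\|f\|/\kappa$. Finally, $x^\infty-w^\star=P(y^\infty)-P(w^\star)+Uf$, so~\eqref{eq:P} gives
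\begin{equation}
\|x^\infty-w^\star\|_V\le\|y^\infty-w^\star\|_V+\mu\|f\|.
\end{equation}
This proves~\eqref{eq:bias} for both strategies.

\section{Proof of Lemma~\ref{lem:range}}\label{app:range}

Let $L=\rho\delta_p>\delta$, and let $D$ be the denominator in~\eqref{eq:old}. Since $4t\nu''=4t(\nu-t\delta)\le\nu^2/\delta\le\delta$, we have
\begin{equation}
D\ge\delta^2+2\alpha+L(L-\delta).
\end{equation}
The right side is at least $\delta^2+2\alpha$. It is also at least $\delta^2+\delta(L-\delta)=\delta L\ge\nu L$. Both claims now follow from $\mu D<2\nu'\le2\nu$.

\section{Proof of Proposition~\ref{prop:limit}}\label{app:limit}

Let $z\in\mathcal{S}$, so that $p(z)=0$. Convexity of $p$, equation~\eqref{eq:nash}, and Assumption~\ref{as:mono} give
\begin{align}
0\le\rho p(w^\star)&\le F(w^\star)^\T(z-w^\star)\notag\\
&\le F(z)^\T(z-w^\star)-\nu\|z-w^\star\|^2.
\end{align}
Hence $\|w^\star-z\|\le\|F(z)\|/\nu$ and $p(w^\star)=O(1/\rho)$. Every limit point $w^o$ as $\rho\to\infty$ therefore lies in $\mathcal{S}$ and satisfies
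\begin{equation}\label{eq:vi}
F(w^o)^\T(z-w^o)\ge0\quad\text{for all }z\in\mathcal{S}.
\end{equation}
Two points $a,b\in\mathcal{S}$ with this property obey $(a-b)^\T[F(a)-F(b)]\le0$, so they coincide. Thus $w^\star\to w^o$. Restricting~\eqref{eq:vi} to points $z$ that differ from $w^o$ only in block $k$ gives the first-order optimality condition for the convex problem of agent $k$. Hence $w^o$ is a generalized Nash equilibrium.

\end{document}
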